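\documentclass[12pt,leqno,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{sectsty}
\sectionfont{\large}
\subsectionfont{\normalsize}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\cols}{\mathsf{C}}
\newcommand{\elltwo}{L^2(\R_+;\mul)}
\newcommand{\evec}[1]{\varepsilon(#1)}
\newcommand{\eevecs}{\widetilde{\mathcal{E}}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\ffock}{\widetilde{\mathcal{F}}}
\newcommand{\hilb}{\mathsf{H}}
\newcommand{\hilc}{\mathsf{K}}
\newcommand{\ind}[1]{1_{[0,#1[}}
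\newcommand{\ini}{\mathsf{h}}
\newcommand{\lift}[1]{#1\otimes_{\mathrm{M}}I}
\newcommand{\mat}{\opsp\otimes_{\mathrm{M}}\B(\mmul)}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mathsf{k}}}}
\newcommand{\opsp}{\mathsf{V}}
\newcommand{\reg}{\mathsf{R}}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE Quantum random walks\\[0.5ex] as Euler--Maruyama schemes}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
A short proof is given of Belton's theorem that scaled quantum random
walks on an operator space converge to vacuum cocycles. When applied
to an exponential vector, the embedded walk is exactly an
Euler--Maruyama scheme for the linear equation which defines the
cocycle. The contraction estimate that solves this equation therefore
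also proves convergence, and no multiple integrals are needed. The
strong, norm and completely bounded forms of the theorem are all
obtained, for arbitrary multiplicity and all square-integrable test
functions, together with an explicit bound on the error.
\end{abstract}

\noindent
{\footnotesize\textit{Key words:} quantum random walk; vacuum cocycle;
toy Fock space; Euler--Maruyama scheme; adapted gradient.}

\smallskip\noindent
{\footnotesize\textit{MSC 2020:} 81S25 (primary); 46L07, 60F17, 60H35
(secondary).}

\section{Introduction}

Let $B$ be a standard Brownian motion, let $\alpha$,~$\beta\in\R$ and,
given $h>0$, let $t_h:=h\lfloor t/h\rfloor$. Consider the equations
\[
X_t=1+\int_0^t X_s(\alpha\std s+\beta\std B_s)\qquad\mbox{and}\qquad
Y_t=1+\int_0^{t_h}Y_s(\alpha\std s+\beta\std B_s).
\]
The solution of the second is piecewise constant, and is the
Euler--Maruyama approximation \cite{Mar55} to the solution of the
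first. The first has the form $X=1+LX$, where $L$ is a strict
contraction for a suitably weighted norm, by the It\^o isometry. The
process $Y$ satisfies the same equation apart from an integral over
${[t_h,t[}$, which is small. An approximate fixed point of a strict
contraction is close to the true one, so $Y\to X$ as $h\to0$.

It is shown below that this argument also proves the main theorem of
\cite{Blt10}, Belton's quantum analogue of Donsker's invariance
principle; it is Theorem~5.7 there and Theorem~\ref{thm:main} here.
The theorem compares an embedded random walk $J$ with a vacuum cocycle
$j$ by means of their \emph{columns}, the operators
$u\mapsto J_t(a)u\evec{f}$ and $u\mapsto j_t(a)u\evec{f}$, and asserts
that the difference tends to zero in operator norm. No contractivity,
positivity or multiplicativity is assumed.

Belton's proof expands the cocycle as a series of multiple quantum
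stochastic integrals, and the walk as a series of the modified
multiple integrals developed in \cite{Blt08}. The two are compared
term by term. This calls for a discrete Wiener--It\^o decomposition,
the convergence of every iterate of the scaled generators, and an
estimate for the part of each simplex which lies near its diagonals.
None of these is used here. Their place is taken by one telescoping
sum (Proposition~\ref{prp:euler}) and the estimate which is needed in
any case to construct the limit.

The simplest earlier approach to results of this type appears to be
the semigroup method. It goes back to Lindsay and Parthasarathy
\cite{LiP88}; Bouten and van Handel \cite{BvH08} applied it to unitary
cocycles with unbounded coefficients, and Belton, Gnacik and Lindsay
\cite{BGL18} gave a direct treatment for bounded generators, based on
Euler's exponential formula. (See also the Banach-algebraic theory of
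Das and Lindsay \cite{DaL15}.) That method works with matrix elements
between two exponential vectors. Their convergence does not by itself
imply convergence of columns, and the usual passage from weak to
strong convergence relies on isometry, which is not available here.
The argument below estimates the columns themselves, and requires
neither a semigroup decomposition nor a reduction to step functions.

Closest in spirit is the work of Sinha \cite{Sin06} and Sahu
\cite{Sah08} on $*$-homomorphic walks; see also Attal and Pautrat
\cite{AtP06}. Sinha and Sahu compare the walk with its limit one
increment at a time, estimating the difference between each of the
four discrete noises and its continuous counterpart. No such estimates
arise below, because the increments of the vacuum-embedded walk are
stochastic integrals without any remainder. The discovery that vacuum
adaptedness gives exact formulae is Belton's, and iterating
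Proposition~\ref{prp:euler} leads back to his expansion
\cite[Proposition~5.3]{Blt10}. The simplification comes from working
with the closed equation instead.

Section~\ref{sec:mat} sets out two known lemmas on liftings, and
Section~\ref{sec:toy} introduces the one integral which is required.
The cocycle is constructed as a fixed point in Section~\ref{sec:coc}
and convergence is proved in Section~\ref{sec:wlk}. All the auxiliary
results are proved, so that only elementary functional analysis and
the basic properties of Fock space are assumed.

\subsection{Conventions and notation}

The notation is largely that of \cite{Blt10}. Hilbert spaces are
complex, with inner products linear on the right. Two of them, $\ini$
and $\mul$, are fixed and need not be separable; so is a norm-closed
subspace $\opsp\subseteq\B(\ini)$. Let $\mmul:=\C\oplus\mul$ and
$d:=\dim\mmul$, let $\wh{x}:=(1,x)$ for all $x\in\mul$ and let
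$\Delta^\perp$ be the orthogonal projection of $\mmul$ onto $\C$. For
a vector $x$, the operator $E_x$ is $u\mapsto u\otimes x$, with domain
given by the context, and $E^x:=E_x^*$. The indicator function of a
set $A$ is $1_A$, and an empty composition is the identity map.

\section{Liftings and quantum random walks}\label{sec:mat}

\begin{defn}
For a linear map $Z\colon\opsp\to\B(\hilb_1;\hilb_2)$, let $Z_{[m]}$
denote its entrywise action on $m\times m$ matrices and let
\[
\|Z\|_\cb:=\sup_{m\geq1}\|Z_{[m]}\|,\qquad
\|Z\|_\mmul:=\begin{cases}
d\,\|Z\|&\mbox{if }d<\infty,\\
\|Z\|_\cb&\mbox{if }d=\infty.
\end{cases}
\]
Throughout, $\|\cdot\|_\star$ stands for either one of these two
norms. A \emph{generator} is a linear map $\chi$ from $\opsp$ to the
\emph{matrix space}
\[
\mat:=\{A\in\B(\ini\otimes\mmul):E^xAE_y\in\opsp
\mbox{ for all }x,y\in\mmul\}
\]
such that $\|\chi\|_\mmul<\infty$. Its components are
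$\chi^x_y:=E^x\chi(\cdot)E_y\in\B(\opsp)$, where $x$,~$y\in\mmul$.
\end{defn}

Matrix spaces and the following lifting are due to Lindsay and Wills
\cite{LiW01}; see also \cite[Theorem~2.5]{Blt10}.

\begin{lem}\label{lem:lift}
Let $Z\colon\opsp\to\B(\hilb_1;\hilb_2)$ be linear, with
$\|Z\|_\star<\infty$. There is a unique linear map
$\lift{Z}\colon\mat\to\B(\hilb_1\otimes\mmul;\hilb_2\otimes\mmul)$
such that
\[
E^x(\lift{Z})(A)E_y=Z(E^xAE_y)\qquad\forall\,A\in\mat,\ x,y\in\mmul.
\]
If $\chi$ is a generator with $\|\chi\|_\star<\infty$ and $a\in\opsp$
then $Z\bullet\chi:=(\lift{Z})\circ\chi$ satisfies
\begin{equation}\label{eqn:bullet}
\|(Z\bullet\chi)(a)\|\leq\|Z\|_\star\|\chi(a)\|\qquad\mbox{and}\qquad
\|Z\bullet\chi\|_\star\leq\|Z\|_\star\|\chi\|_\star.
\end{equation}
\end{lem}
\begin{proof}
The rule $(u\otimes x,v\otimes y)\mapsto\langle u,Z(E^xAE_y)v\rangle$
defines a sesquilinear form on the algebraic tensor products. Over a
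subspace of $\mmul$ with orthonormal basis $e_1,\ldots,e_m$, this form
is given by the operator matrix $[Z(E^{e_i}AE_{e_j})]$, which has norm
at most $\|Z\|_\cb\|A\|$. Hence $\lift{Z}$ exists if $Z$ is completely
bounded, and the same reasoning with a matrix in place of $A$ gives
$\|\lift{Z}\|_\cb\leq\|Z\|_\cb$. If $d<\infty$ then take $m=d$; by the
Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:hs}
\|(\lift{Z})(A)\|^2\leq\sum_{i,j=1}^d\|Z(E^{e_i}AE_{e_j})\|^2
\leq\|Z\|_\mmul^2\|A\|^2.
\end{equation}
These bounds give (\ref{eqn:bullet}), and uniqueness is clear.
\end{proof}

\begin{defn}
The \emph{quantum random walk} with generator $\phi$ is given by
$\phi^{(0)}:=I_\opsp$ and $\phi^{(m+1)}:=\phi^{(m)}\bullet\phi$. Thus
$\phi^{(m)}\colon\opsp\to\B(\ini\otimes\mmul^{\otimes m})$ has finite
$\star$~norm whenever $\phi$ does, and
\begin{equation}\label{eqn:walk}
E^{x_1\otimes\cdots\otimes x_m}\phi^{(m)}(\cdot)
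E_{y_1\otimes\cdots\otimes y_m}
=\phi^{x_1}_{y_1}\circ\cdots\circ\phi^{x_m}_{y_m}.
\end{equation}
\end{defn}

The next lemma unpacks the hypothesis of the main theorem. Its second
part, with this proof, is \cite[Lemma~2.13]{Blt10}, where Skalski is
credited with pointing it out.

\begin{lem}\label{lem:strong}
Let $(\chi_n)$ be a sequence of generators such that
$\lift{\chi_n}\to0$ strongly, that is, $\|(\lift{\chi_n})(A)\|\to0$
for all $A\in\mat$.
\begin{enumerate}
\item[\textup{(i)}] If $d<\infty$ then $\|\chi_n(a)\|\to0$ for all
$a\in\opsp$ and $\sup_n\|\chi_n\|_\mmul<\infty$.
\item[\textup{(ii)}] If $d=\infty$ then $\|\chi_n\|_\cb\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), take $A=a\otimes I_\mmul$ and then apply the Banach--Steinhaus
theorem. For (ii), choose $m_n\times m_n$ matrices $A_n$ over $\opsp$
with $\|A_n\|\leq1$ and
$\|(\chi_n)_{[m_n]}(A_n)\|\geq\frac12\|\chi_n\|_\cb$. Let $A_n$ act on
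$\ini\otimes\hilc_n$, where the subspaces $\hilc_n\subseteq\mmul$ are
mutually orthogonal and $\dim\hilc_n=m_n$, and extend
$A:=\bigoplus_nA_n$ by zero. The series $E^xAE_y=\sum_nE^xA_nE_y$
converges in norm, so $A\in\mat$. Compressing to $\hilc_n$ shows that
$\|\chi_n\|_\cb\leq2\|(\lift{\chi_n})(A)\|\to0$.
\end{proof}

\section{Fock space and a stochastic integral}\label{sec:toy}

\begin{notation}
Let $\fock$ be the symmetric Fock space over $\elltwo$. Its
exponential vectors $\evec{f}$ are linearly independent and total,
they satisfy $\langle\evec{f},\evec{g}\rangle=\exp\langle f,g\rangle$,
and $\evec{f}\mapsto\evec{\ind{t}f}$ extends to an orthogonal
projection. Let $\ffock:=\ini\otimes\fock$ and let $\eevecs$ be the
linear span of the vectors $u\evec{f}:=u\otimes\evec{f}$. The function
$s\mapsto\wh{f(s)}$ is denoted by $\wh{f}$.

From now on $T>0$ is an arbitrary time horizon and $c:=\sqrt{1+T}$.
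\end{notation}

The $\mul$ component of the operator $\nabla$ below is the adapted
gradient, whose adjoint is the abstract It\^o integral; see
\cite{AtL04}. The $\C$ component accounts for integration with respect
to time.

\begin{lem}\label{lem:grad}
There is an operator
$\nabla\colon\ffock\to L^2([0,T];\ffock\otimes\mmul)$ with
$\|\nabla\|\leq c$ and
\[
\bigl(\nabla u\evec{g}\bigr)(s)=u\evec{\ind{s}g}\otimes\wh{g}(s)
\qquad\forall\,u\in\ini,\ g\in\elltwo.
\]
\end{lem}
\begin{proof}
Define $\nabla$ on $\eevecs$ by linearity. If
$\eta=\sum_iu_i\evec{g_i}$ then
\[
r(s):=\Bigl\|\sum_iu_i\evec{\ind{s}g_i}\Bigr\|^2
=\sum_{i,j}\langle u_i,u_j\rangle
\exp\int_0^s\langle g_i(t),g_j(t)\rangle\std t
\]
is absolutely continuous, with $0\leq r(s)\leq\|\eta\|^2$. Since
$\langle\wh{x},\wh{y}\rangle=1+\langle x,y\rangle$,
\[
\|\nabla\eta\|^2=\int_0^T\bigl(r(s)+r'(s)\bigr)\std s
\leq(T+1)\|\eta\|^2.\qedhere
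\]
\end{proof}

\begin{defn}
Let $\cols$ be the Banach space of linear maps
$\opsp\to\B(\ini;\ffock)$ with finite $\star$~norm, and define
$\iota\in\cols$ by $\iota(a)v:=av\evec{0}$. Let $\reg$ be the Banach
space of uniform limits of step functions $[0,T]\to\cols$; it contains
all the continuous functions.

Given $Z\in\reg$, a generator $\chi$ with $\|\chi\|_\star<\infty$ and
$x\in L^2([0,T];\mmul)$, let
\[
\Lambda(Z,\chi,x)(a)v:=\nabla^*\Bigl(s\mapsto
(Z_s\bullet\chi)(a)\bigl(v\otimes x(s)\bigr)\Bigr)
\qquad\forall\,a\in\opsp,\ v\in\ini.
\]
The function in brackets is strongly measurable and square integrable
because, by (\ref{eqn:bullet}), $s\mapsto(Z_s\bullet\chi)(a)$ is a
uniform limit of step functions. Note that $\Lambda$ is linear in each
of its three arguments.
\end{defn}

\begin{prop}
If $a\in\opsp$, $u$,~$v\in\ini$ and $g\in\elltwo$ then
\begin{align}
\langle u\evec{g},\Lambda(Z,\chi,x)(a)v\rangle
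&=\int_0^T\bigl\langle u\evec{\ind{s}g},
Z_s\bigl(\chi^{\wh{g}(s)}_{x(s)}(a)\bigr)v\bigr\rangle\std s,
\label{eqn:weak}\\
\|\Lambda(Z,\chi,x)(a)\|^2
&\leq c^2\int_0^T\|(Z_s\bullet\chi)(a)\|^2\|x(s)\|^2\std s,
\label{eqn:point}\\
\|\Lambda(Z,\chi,x)\|_\star^2
&\leq c^2\|\chi\|_\star^2\int_0^T\|Z_s\|_\star^2\|x(s)\|^2\std s.
\label{eqn:norm}
\end{align}
\end{prop}
\begin{proof}
The first two claims are immediate from Lemma~\ref{lem:grad}. Applying
the bound $\|\nabla^*\|\leq c$ to each entry of a column vector shows
that (\ref{eqn:point}) remains true when $a$ is a matrix over $\opsp$
and the maps act entrywise. Hence, for either norm,
\[
\|\Lambda(Z,\chi,x)\|_\star^2\leq
c^2\int_0^T\|Z_s\bullet\chi\|_\star^2\|x(s)\|^2\std s,
\]
and (\ref{eqn:norm}) follows from (\ref{eqn:bullet}).
\end{proof}

\begin{notation}
Following Bielecki \cite{Bie56}, fix $M>0$ and, for
$x\in L^2([0,T];\mmul)$, let
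\[
w_x(t):=\exp\Bigl(2c^2M^2\int_0^t\|x(s)\|^2\std s\Bigr)
\qquad\mbox{and}\qquad
|Z|_x:=\sup_{t\in[0,T]}\frac{\|Z_t\|_\star}{w_x(t)}.
\]
Then $|\cdot|_x$ is equivalent to the supremum norm on $\reg$. Since
\begin{equation}\label{eqn:weight}
c^2\int_0^tw_x(s)^2\|x(s)\|^2\std s=\frac{w_x(t)^2-1}{4M^2},
\end{equation}
the inequality (\ref{eqn:norm}) shows that, for all $t\in[0,T]$,
\begin{equation}\label{eqn:half}
\|\Lambda(Z,\chi,\ind{t}x)\|_\star\leq\tfrac12w_x(t)\,|Z|_x
\qquad\mbox{if }\|\chi\|_\star\leq M.
\end{equation}
\end{notation}

\section{Vacuum cocycles as fixed points}\label{sec:coc}

\begin{defn}
A \emph{vacuum flow} with generator $\psi$ is a family of linear
operators $j_t(a)\colon\eevecs\to\ffock$, linear in $a\in\opsp$ and
weakly measurable in $t\in\R_+$, such that
\begin{equation}\label{eqn:flow}
\langle u\evec{g},j_t(a)v\evec{f}\rangle=\langle u,av\rangle+
\int_0^t\bigl\langle u\evec{g},
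j_s\bigl(\psi^{\wh{g}(s)}_{\wh{f}(s)}(a)\bigr)v\evec{f}\bigr\rangle
\std s
\end{equation}
for all $u$,~$v\in\ini$ and $f$,~$g\in\elltwo$, and which is
\emph{vacuum adapted}: the left-hand side is unchanged if $f$ and $g$
are multiplied by $\ind{t}$. It is \emph{weakly regular} if, for all
$f$ and $g$, the maps $E^{\evec{g}}j_t(\cdot)E_{\evec{f}}$ are bounded
from $\opsp$ to $\B(\ini)$, locally uniformly in $t$.
\end{defn}

Existence and uniqueness are known, as is the cocycle property
\cite[Section~4]{Blt10}; compare \cite{LiW01}. The cocycle property is
not needed here. The following construction provides the flow in the
form in which it will be used.

\begin{thm}\label{thm:flow}
Each generator $\psi$ has exactly one weakly regular vacuum flow
$j^\psi$. If $\|\psi\|_\star\leq M$ and $f\in\elltwo$ then
$X_t:=j^\psi_t(\cdot)E_{\evec{f}}$ defines an element of $\reg$ such
that
\begin{equation}\label{eqn:fixed}
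X=\iota+LX,\qquad\mbox{where}\quad
(LZ)_t:=\Lambda(Z,\psi,\ind{t}\wh{f}\,),
\end{equation}
and $|LZ|_{\wh{f}}\leq\frac12|Z|_{\wh{f}}$ for all $Z\in\reg$.
\end{thm}
\begin{proof}
The function $LZ$ is continuous, by (\ref{eqn:norm}), and the bound on
$L$ is (\ref{eqn:half}). Thus (\ref{eqn:fixed}) has a unique solution
$X\in\reg$. By (\ref{eqn:weak}), the equation says precisely that
\[
\langle u\evec{g},X_t(a)v\rangle=\langle u,av\rangle+
\int_0^t\bigl\langle u\evec{\ind{s}g},
X_s\bigl(\psi^{\wh{g}(s)}_{\wh{f}(s)}(a)\bigr)v\bigr\rangle\std s
\]
for all $u$, $v$, $g$, $a$ and $t\leq T$. Uniqueness on $[0,t]$ shows
that $X_t$ is independent of $T$ and depends on $f$ only through
$\ind{t}f$. The right-hand side, and so the left, depends on $g$ only
through $\ind{t}g$; as this holds at every time, the indicator
function may be removed from the integrand. Hence
$j^\psi_t(a)v\evec{f}:=X_t(a)v$ defines a vacuum flow, which is weakly
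regular because $X$ is bounded on $[0,T]$.

If $j$ is another such flow then
$\gamma(t):=\sup_{s\leq t}
\|E^{\evec{g}}(j_s-j^\psi_s)(\cdot)E_{\evec{f}}\|$ is finite and
non-decreasing, and
$\gamma(t)\leq\|\psi\|\int_0^t\gamma(s)\|\wh{g}(s)\|\,\|\wh{f}(s)\|
\std s$ by (\ref{eqn:flow}). Gronwall's lemma gives $\gamma=0$. In
particular, the flow does not depend on the choice of $\star$ or $M$.
\end{proof}

\section{Convergence of walks}\label{sec:wlk}

\begin{notation}
For $h>0$ and $f\in\elltwo$, let
\[
f[p]:=\frac1h\int_{ph}^{(p+1)h}f(s)\std s,\qquad
f_h:=\sum_{p=0}^\infty f[p]\,1_{[ph,(p+1)h[}\qquad\mbox{and}\qquad
t_h:=h\lfloor t/h\rfloor.
\]
The map $f\mapsto f_h$ is an orthogonal projection, and $f_h\to f$ as
$h\to0$ for continuous $f$ of compact support, so for all $f$. Let
$\delta(h):=\sup_{t\in[0,T]}\|\ind{t_h}\wh{f_h}-\ind{t}\wh{f}\,\|$.
Since
\begin{equation}\label{eqn:delta}
\|\ind{t_h}\wh{f_h}-\ind{t}\wh{f}\,\|^2=
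\|\ind{t_h}(f_h-f)\|^2+\int_{t_h}^t\|\wh{f}(s)\|^2\std s,
\end{equation}
it follows that $\delta(h)\to0$ as $h\to0$.
\end{notation}

\begin{defn}
\emph{Toy Fock space} $\Gamma$ is the tensor product
$\bigotimes_{p=0}^\infty\mmul$ with stabilising vector $\wh{0}$. It
embeds isometrically in $\fock$, with $(\lambda,x)$ in the $p$th
factor sent to $(\lambda,h^{-1/2}1_{[ph,(p+1)h[}\,x,0,\ldots)$ in the
Fock space over ${[ph,(p+1)h[}$. The adjoint of this embedding,
tensored with $I_\ini$, is the co-isometry
\[
D_h\colon\ffock\to\ini\otimes\Gamma;\quad
u\evec{f}\mapsto u\otimes\bigotimes_{p=0}^\infty(1,h^{1/2}f[p]).
\]
The \emph{vacuum-embedded random walk} with generator $\phi$ and step
size $h$ is
\[
J^{\phi,h}_t(a):=D_h^*\bigl(\phi^{(m)}(a)\otimes\Delta^\perp\otimes
\Delta^\perp\otimes\cdots\bigr)D_h,\qquad
\mbox{where }m=\lfloor t/h\rfloor,
\]
and its \emph{scaled generator} is
\[
s_h(\overline{\phi})\colon a\mapsto
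(I_\ini\otimes\Xi_h)\bigl(\phi(a)-a\otimes\Delta^\perp\bigr)
(I_\ini\otimes\Xi_h),\qquad\mbox{where }
\Xi_h:=\begin{bmatrix}h^{-1/2}&0\\0&I_\mul\end{bmatrix}.
\]
This is a generator, and it is completely bounded if and only if
$\phi$ is.
\end{defn}

The next proposition is the key to the proof. It says that the columns
of the walk satisfy (\ref{eqn:fixed}) with the scaled generator in
place of $\psi$, the test function averaged and the time rounded down.

\begin{prop}\label{prp:euler}
Let $\zeta:=s_h(\overline{\phi})$, where $h>0$ and $\phi$ is a
generator with $\|\phi\|_\star<\infty$. If $f\in\elltwo$ then
$Y_t:=J^{\phi,h}_t(\cdot)E_{\evec{f}}$ defines an element of $\reg$
such that
\begin{equation}\label{eqn:euler}
Y_t=\iota+\Lambda(Y,\zeta,\ind{t_h}\wh{f_h})
\qquad\forall\,t\in[0,T].
\end{equation}
\end{prop}
\begin{proof}
As $Y$ is a step function with values in $\cols$, it lies in $\reg$.
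Let $g\in\elltwo$ and $Y^g_t:=E^{\evec{g}}Y_t(\cdot)$. By
(\ref{eqn:walk}), if $m=\lfloor t/h\rfloor$ then
\[
Y^g_t=G_0\circ\cdots\circ G_{m-1},\qquad\mbox{where}\quad
G_p:=\phi^{(1,h^{1/2}g[p])}_{(1,h^{1/2}f[p])}.
\]
In particular, $Y^g_t$ is unchanged if $g$ is replaced by $\ind{t}g$.
Since $(1,h^{1/2}x)=h^{1/2}\Xi_h\wh{x}$ for all $x\in\mul$,
\[
G_p-I_\opsp=h\,\zeta^{\wh{g[p]}}_{\wh{f[p]}}
=\int_{ph}^{(p+1)h}\zeta^{\wh{g}(s)}_{\wh{f_h}(s)}\std s.
\]
Therefore
\[
Y^g_t-I_\opsp=\sum_{p=0}^{m-1}Y^g_{ph}\circ(G_p-I_\opsp)
=\int_0^{t_h}Y^g_s\circ\zeta^{\wh{g}(s)}_{\wh{f_h}(s)}\std s.
\]
As $g$ is arbitrary, comparison with (\ref{eqn:weak}) gives
(\ref{eqn:euler}).
\end{proof}

\begin{prop}\label{prp:error}
Let $h>0$ and let $\phi$ and $\psi$ be generators such that
$\zeta:=s_h(\overline{\phi})$ and $\psi$ have $\star$~norm at most
$M$. If $f\in\elltwo$ then
\begin{equation}\label{eqn:error}
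\sup_{t\in[0,T]}\|J^{\phi,h}_t(\cdot)E_{\evec{f}}-
j^\psi_t(\cdot)E_{\evec{f}}\|_\star
\leq4c\|\iota\|_\star W^2
\bigl(\rho\|\zeta-\psi\|_\star+M\delta(h)\bigr),
\end{equation}
where $\rho:=(T+\|f\|^2)^{1/2}$ and $W:=\exp(2c^2M^2\rho^2)$.
\end{prop}
\begin{proof}
Let $X$, $L$ and $Y$ be as in Theorem~\ref{thm:flow} and
Proposition~\ref{prp:euler}. Both $\wh{f}$ and $\wh{f_h}$ have norm at
most $\rho$ in $L^2([0,T];\mmul)$, so the corresponding weights lie
between $1$ and $W$. By (\ref{eqn:euler}) and (\ref{eqn:half}),
$|Y|_{\wh{f_h}}\leq\|\iota\|_\star+\frac12|Y|_{\wh{f_h}}$, whence
\begin{equation}\label{eqn:bound}
\|Y_t\|_\star\leq2\|\iota\|_\star W\qquad\forall\,t\in[0,T].
\end{equation}
Subtracting (\ref{eqn:fixed}) from (\ref{eqn:euler}) gives
\begin{equation}\label{eqn:diff}
Y-X=L(Y-X)+R,
\end{equation}
where
\begin{equation}\label{eqn:resid}
R_t:=\Lambda(Y,\zeta-\psi,\ind{t_h}\wh{f_h})+
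\Lambda(Y,\psi,\ind{t_h}\wh{f_h}-\ind{t}\wh{f}\,).
\end{equation}
By (\ref{eqn:norm}) and (\ref{eqn:bound}),
$\|R_t\|_\star\leq2c\|\iota\|_\star W
\bigl(\rho\|\zeta-\psi\|_\star+M\delta(h)\bigr)$. As $L$ has norm at
most $\frac12$, (\ref{eqn:diff}) implies that
$|Y-X|_{\wh{f}}\leq2|R|_{\wh{f}}$, and (\ref{eqn:error}) follows.
\end{proof}

\begin{thm}[Belton]\label{thm:main}
Let $\phi_n$ and $\psi$ be generators, let $h_n>0$ and put
$\zeta_n:=s_{h_n}(\overline{\phi_n})$. Suppose that $h_n\to0$ and
$\lift{\zeta_n}\to\lift{\psi}$ strongly. Then, for all $f\in\elltwo$
and $T\in\R_+$,
\begin{equation}\label{eqn:main1}
\lim_{n\to\infty}\sup_{t\in[0,T]}
\|J^{\phi_n,h_n}_t(a)E_{\evec{f}}-j^\psi_t(a)E_{\evec{f}}\|=0
\qquad\forall\,a\in\opsp.
\end{equation}
If also $\|\zeta_n-\psi\|_\mmul\to0$ then
\begin{equation}\label{eqn:main2}
\lim_{n\to\infty}\sup_{t\in[0,T]}
\|J^{\phi_n,h_n}_t(\cdot)E_{\evec{f}}-
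j^\psi_t(\cdot)E_{\evec{f}}\|_\mmul=0.
\end{equation}
If $\phi_n$ and $\psi$ are completely bounded and
$\|\zeta_n-\psi\|_\cb\to0$ then \textup{(\ref{eqn:main2})} holds for
the $\cb$~norm.
\end{thm}
\begin{proof}
There is no loss in taking $T>0$. The last two claims follow from
Proposition~\ref{prp:error}, because $\delta(h_n)\to0$ and a single
$M$ serves for all $n$. If $d=\infty$ then they imply the first, by
Lemma~\ref{lem:strong}(ii).

It remains to prove (\ref{eqn:main1}) when $d<\infty$. Take
$\|\cdot\|_\star=\|\cdot\|_\mmul$ and, by Lemma~\ref{lem:strong}(i),
choose $M>0$ which bounds $\|\psi\|_\mmul$ and every
$\|\zeta_n\|_\mmul$. Let $Y^n$ and $R^n$ be the functions $Y$ and $R$
which correspond to $\phi_n$ and $h_n$. For each $a\in\opsp$, applying
(\ref{eqn:point}), (\ref{eqn:bullet}) and (\ref{eqn:bound}) to
(\ref{eqn:resid}) shows that
\[
r_n(a):=\sup_{t\in[0,T]}\|R^n_t(a)\|\leq2c\|\iota\|_\mmul W
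\bigl(\rho\|(\zeta_n-\psi)(a)\|+\delta(h_n)\|\psi(a)\|\bigr)\to0.
\]
Let
\[
p_n(a):=\sup_{t\in[0,T]}\frac{\|(Y^n_t-X_t)(a)\|}{w_{\wh{f}}(t)}
\qquad\mbox{and}\qquad
N:=\sup_{\|a\|\leq1}\limsup_{n\to\infty}p_n(a).
\]
Then $N$ is finite, by (\ref{eqn:error}), and
$\limsup_np_n(b)\leq N\|b\|$ for all $b\in\opsp$. Evaluate
(\ref{eqn:diff}) at $a$ and estimate the first term on the right by
(\ref{eqn:point}), (\ref{eqn:hs}) and (\ref{eqn:weight}), in that
order. The result is that
\[
p_n(a)\leq\frac{1}{2M}\Bigl(\sum_{i,j=1}^d
p_n\bigl(\psi^{e_i}_{e_j}(a)\bigr)^2\Bigr)^{1/2}+r_n(a),
\]
where $e_1,\ldots,e_d$ is an orthonormal basis for $\mmul$. If
$\|a\|\leq1$ then each of the $d^2$ elements $\psi^{e_i}_{e_j}(a)$ has
norm at most $\|\psi\|\leq M/d$, so $\limsup_np_n(a)\leq N/2$. Hence
$N\leq N/2$, so $N=0$, and this is (\ref{eqn:main1}).
\end{proof}

\begin{rem}
The bound (\ref{eqn:error}) also gives a rate of convergence. If $f$
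has finite total variation $v$ on $[0,T]$, as step functions do, then
$\|f_h(s)-f(s)\|$ is bounded on each interval of the partition by the
variation of $f$ there, and (\ref{eqn:delta}) gives
\[
\delta(h)^2\leq h\Bigl(v^2+1+\sup_{s\in[0,T]}\|f(s)\|^2\Bigr).
\]
The error is then $O(\|\zeta-\psi\|_\star+h^{1/2})$. The exponent
$\frac12$ cannot be improved. To see this, let $\ini=\mul=\opsp=\C$,
let $f=0$ and let
\[
\phi(1)=\begin{bmatrix}1&0\\h^{1/2}&0\end{bmatrix}\qquad\mbox{and}
\qquad\psi(1)=\begin{bmatrix}0&0\\1&0\end{bmatrix},
\]
so that $\zeta=\psi$. Then $j^\psi_t(1)\evec{0}=\evec{\ind{t}}$, by
(\ref{eqn:flow}), whereas $J^{\phi,h}_t(1)\evec{0}=\evec{0}$ for all
$t<h$. The distance between these vectors is
$(\mathrm{e}^t-1)^{1/2}$, so the error is at least $h^{1/2}$ whenever
$h\leq T$.
\end{rem}

\end{document}
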